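\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Higman embeddings and the compression exponents\\ of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated recursively presented group $G$ is an undistorted subgroup of a finitely presented group $H$ that has the same compression exponent as $G$ in every infinite dimensional Banach space. The two groups embed coarsely into the same infinite dimensional Banach spaces, and $H$ has finite asymptotic or Nagata dimension whenever $G$ does. The theorem extends to recursively presented left-invariant metrics on countable groups. We use it to show that, for every computable $p\ge 1$, the $L_p$ compression exponents of finitely presented groups are exactly the numbers in $[0,1]$ whose lower Dedekind cut is $\Sigma^0_3$. For such $p$ this settles the non-equivariant part of a question of Naor and Peres.
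\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group with a left-invariant word metric $d_G$, and let $X$ be a Banach space. The compression exponent $\alpha_X^*(G)$, which goes back to Guentner and Kaminker~\cite{GK}, is the supremum of those $\alpha\in[0,1]$ for which some Lipschitz map $f:G\to X$ and some $c>0$ satisfy
$$
\|f(x)-f(y)\|\ge c\,d_G(x,y)^\alpha\qquad\text{for all distinct } x,y\in G.
$$
The supremum of the empty set is taken to be $0$. The same definition applies to any metric space in place of $G$. If $f$ is required to be an orbit of an affine isometric action of $G$, one obtains the equivariant exponent $\alpha_X^\#(G)$. For $X=L_p$, $1\le p<\infty$, these numbers are written $\alpha_p^*(G)$ and $\alpha_p^\#(G)$.

Hyperbolic groups~\cite{BS} and polycyclic groups~\cite{Tes} have $\alpha_2^*=1$, and Thompson's group $F$ has $\alpha_2^*=\frac12$~\cite{AGS}. Most of the other known values come from groups with infinitely many relations. Following the computation $\alpha_2^*(\Z\wr\Z)=\frac23$ of~\cite{ANP,NP08}, Naor and Peres~\cite{NP} showed that the $L_p$ compression exponents of $C_2\wr\Z^2$, of $\Z\wr\Z$, and of the zero section $\bigoplus_\Z\Z\le\Z\wr\Z$ with its induced metric are, respectively,
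\begin{equation}\label{eq:NP}
\max\left\{\frac1p,\frac12\right\},\qquad
\max\left\{\frac{p}{2p-1},\frac23\right\},\qquad
\max\left\{\frac{p+1}{2p},\frac34\right\}.
\end{equation}
Arzhantseva, Dru\c{t}u and Sapir~\cite{ADS} realized every number in $[0,1]$ as the Hilbert compression exponent of a finitely generated group, and Brieussel and Zheng~\cite{BZ} did so with solvable groups. These constructions use the freedom to impose new relations at every scale. It is natural to ask how much survives when only finitely many relations are allowed. Question~10.4 of~\cite{NP} asks for a description of the countable set
$$
\Omega_p^*=\left\{\alpha_p^*(H):\ H\text{ is finitely presented}\right\}
$$
and of its equivariant counterpart $\Omega_p^\#$. In particular it asks whether $\Omega_p^*$ is infinite, how these sets depend on $p$, and whether they coincide.

The obvious tool is Higman's theorem~\cite{Hig}, by which every finitely generated recursively presented group $G$ is a subgroup of a finitely presented group $P$. Olshanskii~\cite{Ol97} showed that the embedding can be made undistorted, and then $\alpha_X^*(P)\le\alpha_X^*(G)$. So obstructions to embeddability pass to finitely presented groups. The difficulty is the opposite inequality, since $P$ also contains the machinery that enumerates the relations of $G$, and this may create new obstructions. There are versions of Higman's theorem that control the Dehn function~\cite{BORS}, asphericity~\cite{Sap} or higher finiteness properties~\cite{BM}, but they do not provide such a lower bound on compression.

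Our main result, proved in Section~\ref{sec:higman}, is that finite presentability can be achieved with no loss in the exponent. {\em Every finitely generated recursively presented group $G$ is an undistorted subgroup of a finitely presented group $H$ such that
\begin{equation}\label{eq:main}
\alpha_X^*(H)=\alpha_X^*(G)\qquad\text{for every infinite dimensional Banach space }X.
\end{equation}}%
The group $H$ does not depend on $X$, and the proof gives more than equality of exponents. For a map $f$ from a metric space to $X$ put
$$
\eta_f(t)=\sup\left\{d(x,y):\ \|f(x)-f(y)\|\le t\right\},
$$
so that the coarse embeddings of $G$ are the Lipschitz maps for which $\eta_f$ is finite. If $X$ is infinite dimensional, then every coarse embedding $f:G\to X$ gives rise to a coarse embedding $F:H\to X$ such that, for some $A<\infty$,
\begin{equation}\label{eq:eta}
\eta_F(t)\le At\log t+A\,\eta_f(At\log t)\qquad\text{for all }t\ge2.
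\end{equation}
Moreover, $H$ has finite asymptotic dimension, or finite Nagata dimension, whenever $G$ does.

Neither finite generation nor the use of a word metric is essential. Every group with an integer valued left-invariant metric of at most exponential growth embeds bi-Lipschitzly into a finitely generated group~\cite{Ol99}, and this can be done so as to preserve properties such as amenability~\cite{OO}. We show that it can be done so as to preserve all the exponents in~\eqref{eq:main}, with a finitely presented target when the metric is recursively presented. For example, each of the three functions of $p$ in~\eqref{eq:NP} equals $p\mapsto\alpha_p^*(H)$ for a single finitely presented group $H$. Section~\ref{sec:metric} gives a version for metric spaces with no group structure, which covers any computable sequence of finite metric spaces after rescaling.

In Section~\ref{sec:omega} we determine $\Omega_p^*$. Call $\alpha\in\R$ a {\em $\Sigma_3$ number} if $\{q\in\Q:q<\alpha\}$ lies in the class $\Sigma_3^0$ of the arithmetical hierarchy (see~\cite{ZW}). This means that there is a recursively enumerable relation $R$ such that, for $q\in\Q$,
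\begin{equation}\label{eq:sigma3}
q<\alpha\iff\exists i\ \forall j\ R(q,i,j).
\end{equation}
We prove that for every computable $p\in[1,\infty)$,
\begin{equation}\label{eq:omega}
\Omega_p^\#\subseteq\Omega_p^*=\left\{\alpha\in[0,1]:\ \alpha\text{ is a }\Sigma_3\text{ number}\right\}.
\end{equation}
Thus $\Omega_p^*$ contains every computable number in $[0,1]$, as well as non-computable ones, and it is the same set for all computable $p$. It is strictly larger for all but countably many $p\in(1,2)$. We do not determine whether the inclusion in~\eqref{eq:omega} is an equality.

Let us explain the construction. Start with an undistorted embedding of $G$ into a finitely presented group $P$, about whose geometry we know nothing. Rips~\cite{Rips} provides a hyperbolic group $K$ and an epimorphism $\pi:K\to P$ with finitely generated kernel. Take a second copy $K'$ of $K$, and form the amalgam
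\begin{equation}\label{eq:intro amalgam}
H=\left\langle K\times G,\ K'\ \middle|\ (l,\pi(l))=l'\text{ for all }l\in\pi^{-1}(G)\right\rangle.
\end{equation}
This is a variant of Higman's ``rope trick'' (see~\cite[Lemma IV.7.6]{LySch} and~\cite{FZ}), and $H$ is finitely presented for the same reason as in that argument. The purpose of passing to $K$ is that $P$ is no longer a vertex group.

One must still control the metric of $H$. Finite asymptotic dimension passes to amalgams~\cite{BD}, and there are sharp quantitative results when the edge group is finite~\cite{BH,Hume}. Here the edge group is infinite, and it may be distorted in $K$ beyond any recursive bound. We use instead the retraction $\rho:H\to K$, which is isometric on every coset of $K'$. It forces the fibers of $\rho$ to look, at each scale, like trees of copies of $G$. It also shows that a Banach space valued Lipschitz map on $G$ has a Lipschitz extension to $H$ which, on each coset of $G$, is either constant or a translate of the original map. We then apply~\eqref{eq:intro amalgam} a second time, with the group just obtained in the role of $P$. The extension property now allows us to place a copy of the given map on {\em every} coset of $G$ simultaneously, without the Lipschitz constants accumulating along the Bass--Serre tree. The remaining distances are detected by Hilbert space coordinates.

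\section{Preliminaries}\label{sec:prelim}

Banach spaces are real. Apart from subsets of Banach spaces, our metric spaces are nonempty and countable, with integer valued metrics. We write $a\lesssim b$ for an inequality up to a constant factor, and $a\asymp b$ if also $b\lesssim a$. On a group with a left-invariant metric, $|g|=d(e,g)$. A {\em translate} of a function $f$ on a group is a function $g\mapsto f(g_0g)$. We abbreviate ``recursively enumerable'' to r.e.

An {\em $r$-chain} is a finite sequence of points whose consecutive distances are at most $r$. Given a coloring of a metric space, an {\em $r$-cluster} is a maximal set of points any two of which are joined by a monochromatic $r$-chain. The space has {\em finite asymptotic dimension} if, for some $m$ and every $r\in\N$, it has a coloring with $m$ colors whose $r$-clusters have uniformly bounded diameter. It has {\em finite Nagata dimension} if this bound can be taken to be $cr$, with $c$ independent of $r$.

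We shall use the following three theorems.

\begin{thm}[Olshanskii~\cite{Ol97}]\label{thm:olsh}
Every finitely generated recursively presented group is an undistorted subgroup of a finitely presented group.
\end{thm}

\begin{thm}[Rips~\cite{Rips}]\label{thm:rips}
Every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup.
\end{thm}

\begin{thm}[Lang--Schlichenmaier~\cite{LS}]\label{thm:LS}
A hyperbolic group $K$ has finite Nagata dimension. There is $\lambda=\lambda(K)\ge1$ such that every $1$-Lipschitz map from a subset of $K$ to a Banach space has a $\lambda$-Lipschitz extension to $K$.
\end{thm}

Recall that hyperbolic groups are finitely presented, and that they include the free groups of finite rank. The next lemma is a standard consequence of theorems of Ostrovskii and Dvoretzky.

\begin{lem}\label{lem:absorb}
Let $X$ be an infinite dimensional Banach space. Every uniformly discrete subset of $X\oplus\ell_2$ whose balls are finite embeds bi-Lipschitzly into $X$.
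\end{lem}

\begin{proof}
By~\cite[Theorem 1.2]{Ost}, a uniformly discrete space with finite balls embeds bi-Lipschitzly into $X$ as soon as its finite subsets do so with uniformly bounded distortion. Let $E\subseteq X$ be finite dimensional. Choose finitely many norm one functionals $x_i^*$ on $X$ with $\max_i|x_i^*(x)|\ge\|x\|/2$ for $x\in E$, and let $X_0$ be the intersection of their kernels. Then $\|x\|+\|z\|\le5\|x+z\|$ for $x\in E$ and $z\in X_0$. By Dvoretzky's theorem $X_0$ contains a $2$-isomorphic copy of $\ell_2^n$ for every $n$. Hence the spaces $E\oplus\ell_2^n$ embed into $X$ with uniformly bounded distortion.
\end{proof}

The following definition isolates what our construction achieves.

\begin{dfn}\label{def:envelope}
A metric space $Z$ is an {\em envelope} of a metric space $Y$ if there are $C,m\in\N$ with the following property. For every Banach space $X$ and every $1$-Lipschitz $f:Y\to X$, there are a $C$-Lipschitz map $\Psi:Z\to X$ and a family $\I$ of maps $Y\to Z$ such that:
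\begin{itemize}
\item[(E1)] $C^{-1}d_Y(x,y)\le d_Z(\iota(x),\iota(y))\le Cd_Y(x,y)$ for all $\iota\in\I$ and $x,y\in Y$;
\item[(E2)] for every $r\in\N$ there is a coloring of $Z$ with $m$ colors in which each $r$-cluster lies in the $Cr$-neighborhood of $\iota(Y)$ for some $\iota\in\I$;
\item[(E3)] $\Psi\circ\iota-f$ is constant for every $\iota\in\I$.
\end{itemize}
\end{dfn}

This notion is unaffected by a bi-Lipschitz change of either metric.

\begin{lem}\label{lem:transitive}
Let $Z$ be an envelope of $Y$. If $Y$ has finite asymptotic dimension or finite Nagata dimension, then so does $Z$. If $Y$ is an envelope of $W$, then so is $Z$.
\end{lem}

\begin{proof}
Let $\I$ satisfy (E1) and (E2), fix $r\in\N$, and put $s=C(2C+1)r$. Suppose that $Y$ is colored with $m'$ colors. For each $r$-cluster $Q$ of the coloring in (E2), choose $\iota_Q\in\I$ and $\nu_Q:Q\to Y$ with $d_Z(a,\iota_Q\nu_Q(a))\le Cr$ for all $a\in Q$. By (E1), $\nu_Q$ maps $r$-chains to $s$-chains. Refine the coloring of $Z$ by recording, for $a\in Q$, the color of $\nu_Q(a)$ as well. This uses $mm'$ colors, and each new $r$-cluster lies within $Cr$ of the image of an $s$-cluster of $Y$ under a member of $\I$. The assertions about dimension follow.

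For the last assertion let $f:W\to X$ be $1$-Lipschitz, and let $\Psi':Y\to X$, $\I'$ and $C'$ be given by the definition. Apply the definition again to $\Psi'/C'$ and multiply the resulting map by $C'$. This gives a $CC'$-Lipschitz $\Psi:Z\to X$ and a family $\I$. The maps $\iota\circ\iota'$, for $\iota\in\I$ and $\iota'\in\I'$, satisfy (E1) and (E3). They satisfy (E2) by the previous paragraph.
\end{proof}

The Hilbert space coordinates in the next proof are of a familiar kind; compare~\cite{Rao,Gal}.

\begin{prop}\label{prop:compression}
Let $Z$ be an envelope of $Y$, and assume that the balls of $Z$ are finite. Let $X$ be an infinite dimensional Banach space. For every Lipschitz $f:Y\to X$ with $\eta_f$ finite, there are a Lipschitz $F:Z\to X$ and $A<\infty$ which satisfy~\eqref{eq:eta}. Moreover, $\alpha_X^*(Z)=\alpha_X^*(Y)$.
\end{prop}

\begin{proof}
We may assume that $f$ is $1$-Lipschitz. Take $\Psi$ and $\I$ from Definition~\ref{def:envelope}. For $j\ge1$ let $r=2^j$, let $Q$ range over the $r$-clusters of the coloring in (E2), and define $\Phi_j:Z\to\ell_2$ by
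$$
\Phi_j(a)=\sum_Q\max\left\{\frac r2-d_Z(a,Q),\,0\right\}e_Q,
$$
where the $e_Q$ are orthonormal. Distinct clusters of the same color are more than $r$ apart. So $\Phi_j(a)$ has at most $m$ nonzero coordinates, and $\Phi_j$ is $\sqrt{2m}$-Lipschitz. If $\|\Phi_j(a)-\Phi_j(b)\|<r/2$, then $b$ is within $r/2$ of the cluster of $a$. In that case there are $\iota\in\I$ and $x,y\in Y$ with
\begin{equation}\label{eq:near}
d_Z(a,\iota(x))\le(C+1)r\qquad\text{and}\qquad d_Z(b,\iota(y))\le(C+1)r.
\end{equation}

Fix $a_0\in Z$ and orthonormal vectors $\{e_a\}_{a\in Z}$, and define a Lipschitz map $F:Z\to X\oplus\ell_2$ by
$$
F(a)=\Psi(a)\oplus2e_a\oplus\bigoplus_{j=1}^\infty\frac{\Phi_j(a)-\Phi_j(a_0)}{j}.
$$
Suppose that $\|F(a)-F(b)\|\le t$, where $t\ge2$. Let $j\ge1$ be minimal with $2^{j-1}>jt$. Then $r=2^j\lesssim t\log t$ and $\|\Phi_j(a)-\Phi_j(b)\|<r/2$, so~\eqref{eq:near} holds. By (E3),
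$$
\|f(x)-f(y)\|=\|\Psi(\iota(x))-\Psi(\iota(y))\|\le t+2C(C+1)r.
$$
Hence $d_Z(a,b)\le2(C+1)r+C\eta_f\big(t+2C(C+1)r\big)$, which gives~\eqref{eq:eta}. The set $F(Z)$ is uniformly discrete and has finite balls. By Lemma~\ref{lem:absorb} we can compose $F$ with a non-contracting Lipschitz map $F(Z)\to X$, and this preserves~\eqref{eq:eta}.

If $\|f(x)-f(y)\|\gtrsim d_Y(x,y)^\alpha$ and $0<\beta<\alpha\le1$, then~\eqref{eq:eta} gives $\eta_F(t)\lesssim t^{1/\beta}$ for $t\ge2$. Since $\|F(a)-F(b)\|\ge2$ for $a\ne b$, we get $\|F(a)-F(b)\|\gtrsim d_Z(a,b)^\beta$. Thus $\alpha_X^*(Z)\ge\alpha_X^*(Y)$. The opposite inequality follows from (E1).
\end{proof}

\section{Amalgams along the graph of a homomorphism}\label{sec:amalgam}

Throughout this section $K$ is a hyperbolic group with a finite symmetric generating set $S$, $L$ is an arbitrary subgroup of $K$, and $\phi:L\to G$ is an epimorphism. We give $G$ the left-invariant metric $d_G$ determined by
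\begin{equation}\label{eq:quotient metric}
|g|_G=\min\left\{|l|_K:\ l\in L,\ \phi(l)=g\right\}.
\end{equation}
Let $k\mapsto k'$ be an isomorphism of $K$ onto a second copy $K'$. Put
$$
V=K\times G,\qquad\Delta=\{(l,\phi(l)):l\in L\},\qquad H=H(K,L,\phi)=V*_\Delta K',
$$
where $(l,\phi(l))$ is identified with $l'$. We regard the factors $K$ and $G$ of $V$ as subgroups of $H$. Then
\begin{equation}\label{eq:phi}
\phi(l)=l^{-1}l'\qquad\text{for all }l\in L.
\end{equation}
So $H$ is generated by $S\cup S'$, and $d_H$ will denote the corresponding word metric.

Say that a subgroup $G$ of a finitely generated group $P$ is {\em insulated} if there is $\lambda<\infty$ with the following property. Every Lipschitz map $f$ from $(G,d_P)$ to a Banach space has an extension $\widetilde f$ to $P$, with $\|\widetilde f\|_\Lip\le\lambda\|f\|_\Lip$, such that for each $x\in P$ the function $g\mapsto\widetilde f(xg)$ on $G$ is either constant or a translate of $f$. This does not depend on the generating set of $P$.

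Our aim here is the following description of $H$.

\begin{thm}\label{thm:amalgam}
The group $H=H(K,L,\phi)$ has the following properties.
\begin{enumerate}
\item If $\Sigma$ generates $L$ and $\Sigma_0$ generates $\ker\phi$, then $H$ is the quotient of $K*K'$ by the relations
\begin{equation}\label{eq:presentation}
[l^{-1}l',s]=e\quad(l\in\Sigma,\ s\in S),\qquad l=l'\quad(l\in\Sigma_0).
\end{equation}
\item We have $d_H\asymp d_G$ on $G$, and $G$ is insulated in $H$.
\item There are $C,m\in\N$ such that, for every $r\in\N$, $H$ has a coloring with $2m$ colors in which each $r$-cluster lies in the $Cr$-neighborhood of a left coset of $G$.
\item Suppose that $G$ is an insulated subgroup of a group $P$, that $\pi:K\to P$ is an epimorphism, and that $L=\pi^{-1}(G)$ and $\phi=\pi|_L$. Then $H$ is an envelope of $(G,d_G)$.
\end{enumerate}
\end{thm}

Part 3 rests on a lemma about metrics that are monotone along a tree. We write $[a,b]$ for the path between two vertices of a tree.

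\begin{lem}\label{lem:tree}
Let $T$ be a tree, let $N$ be one of the two classes of its bipartition, and let $d$ be a metric on $N$. Suppose that each vertex $U$ of $T$ is assigned a nonempty set $N_U\subseteq N$, with $N_U=\{U\}$ for $U\in N$, in such a way that
\begin{equation}\label{eq:monotone}
a,b\in N\ \text{ and }\ U\in[a,b]\implies d(a,N_U)\le d(a,b).
\end{equation}
Then for every $s\in\N$ there is a coloring of $N$ with two colors in which each $s$-cluster lies in the $4s$-neighborhood of one of the sets $N_U$.
\end{lem}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
{\em Part 1.} Let $\widetilde H$ be the quotient of $K*K'$ by~\eqref{eq:presentation}. By~\eqref{eq:phi} there is a natural map $\widetilde H\to H$. Working in $\widetilde H$, put $\delta(l)=l^{-1}l'$ for $l\in L$. We have
$$
\delta(l_1l_2)=l_2^{-1}\delta(l_1)l_2\,\delta(l_2)\qquad\text{and}\qquad\delta(l^{-1})=l\,\delta(l)^{-1}l^{-1}.
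$$
So the set of $l\in L$ for which $\delta(l)$ commutes with $K$ is a subgroup, and $\delta$ is a homomorphism on it. This subgroup contains $\Sigma$, hence equals $L$. As $\delta$ is trivial on $\Sigma_0$, it factors through $G$. We obtain a homomorphism $K\times G\to\widetilde H$ which sends $(l,\phi(l))$ to $l\delta(l)=l'$. It therefore induces a map $H\to\widetilde H$. Both compositions fix $K$ and $K'$, so the two maps are mutually inverse.

\medskip
For the remaining parts we use two tools. The first is the homomorphism $\rho:H\to K$ given by $\rho(k,g)=k$ and $\rho(k')=k$. It is $1$-Lipschitz, and it is constant on left cosets of $G$.

The second is the Bass--Serre tree $T$ of the amalgam~\cite{Serre}. Its vertices are the left cosets of $V$ and of $K'$, and its edges are the left cosets of $\Delta$, with $a\Delta$ joining $aV$ to $aK'$. We also view vertices and edges as subsets of $H$. Each $a\in H$ lies in exactly one edge, and the vertices containing $a$ are the two endpoints of that edge. For $s\in S$, the points $a$ and $as$ share the vertex $aV$, while $a$ and $as'$ share the vertex $aK'$.

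\medskip
{\em Part 2.} Let $f:(G,d_G)\to X$ be $1$-Lipschitz. For an edge $E$ incident to the vertex $V$, let $B_E\subseteq H$ be the union of $E$ and of all the edges that lie beyond $E$ as seen from $V$. The sets $B_E$ partition $H$, we have $B_E\cap V=E$, and each vertex other than $V$ is contained in a single $B_E$.

Write $E=(k_0,g_0)\Delta$, and define $u_E:k_0L\to X$ by $u_E(k_0l)=f(g_0\phi(l))$. By~\eqref{eq:quotient metric} this map is $1$-Lipschitz with respect to $d_K$. Extend it to a $\lambda$-Lipschitz map $u_E:K\to X$ by Theorem~\ref{thm:LS}, and set
$$
\widetilde f=u_E\circ\rho\quad\text{on }B_E.
$$
Then $\widetilde f(k,g)=f(g)$ on $V$. Two neighbors in the Cayley graph of $H$ either lie in one $B_E$, or have the form $a,as$ with $a\in V$ and $s\in S$. In the first case their images are within $\lambda$ of each other, and in the second case the images coincide. So $\widetilde f$ is a $\lambda$-Lipschitz extension of $f$ to $H$.

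On a coset of $G$ inside $V$, the map $\widetilde f$ is a translate of $f$. Any other coset of $G$ lies in a single $B_E$, so $\widetilde f$ is constant on it. Taking $f(g)=|g|_G$ gives $|g|_G\le\lambda|g|_H$, while~\eqref{eq:phi} gives $|g|_H\le2|g|_G$. This proves Part 2.

\medskip
{\em Part 3.} Let $N=\ker\rho$, with the metric $d_H$, and put $N_U=U\cap N$ for each vertex $U$. If $U$ is a coset of $V$, then $N_U$ is a coset of $G$. If $U$ is a coset of $K'$, then $N_U$ is a single point. We may thus identify $N$ with one class of the bipartition of $T$, by $a\mapsto aK'$.

To check~\eqref{eq:monotone}, take a geodesic $a=a_0,\ldots,a_n=b$ in the Cayley graph of $H$, where $a,b\in N$. The edges $a_i\Delta$ form a connected subgraph of $T$, which therefore contains $[a,b]$. So each vertex $U\in[a,b]$ contains some $x=a_i$. Multiply $x$ on the right by the copy of $\rho(x)^{-1}$ in $K$ or in $K'$, according to the type of $U$. We get a point $x^*\in N_U$ with
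$$
d_H(x,x^*)\le|\rho(x)|_K=d_K(\rho(x),\rho(b))\le d_H(x,b).
$$
Hence $d_H(a,x^*)\le d_H(a,x)+d_H(x,b)=d_H(a,b)$, as required.

Now fix $r\in\N$. By Theorem~\ref{thm:LS}, color $K$ with $m$ colors so that its $r$-clusters have diameter at most $cr$, where $m,c\in\N$ depend only on $K$. Color $N$ as in Lemma~\ref{lem:tree}, with $s=(2c+1)r$. For each $r$-cluster $Q$ of $K$ choose $q\in Q$, and for $a\in\rho^{-1}(Q)$ put
$$
\nu(a)=q^{-1}a\rho(a)^{-1}q\in N,\qquad\text{so that}\qquad d_H(a,q\nu(a))\le d_K(\rho(a),q)\le cr.
$$
Color $a\in H$ by the pair formed by the colors of $\rho(a)$ and $\nu(a)$. A monochromatic $r$-chain in $H$ stays in one set $\rho^{-1}(Q)$, and $\nu$ maps it to a monochromatic $s$-chain in $N$. So each $r$-cluster of $H$ lies within $cr+4s$ of a set $qN_U$, and $qN_U$ is contained in a coset of $G$.

\medskip
{\em Part 4.} Equip $P$ with the generating set $\pi(S)$. Then $\pi$ is $1$-Lipschitz, and $d_G$ is the restriction of $d_P$. From now on $\lambda$ and $u\mapsto\widetilde u$ refer to the insulation of $G$ in $P$.

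Let $f:G\to X$ be $1$-Lipschitz. Call $u:G\to X$ {\em admissible} if
\begin{equation}\label{eq:admissible}
u(g)=f(g_0g)-v(g)\qquad\text{for some $g_0\in G$ and some $1$-Lipschitz }v:G\to X.
\end{equation}
Admissible functions are $2$-Lipschitz. Constants are admissible, and so are translates of admissible functions. Call a function on an edge $a\Delta$ admissible if it has the form $al'\mapsto u(\pi(l))$, $l\in L$, with $u$ admissible. This is independent of the representative $a$.

We claim that an admissible function on an edge extends to either endpoint $U$ of that edge in such a way that:
\begin{itemize}
\item[(a)] the extension is admissible on every edge incident to $U$;
\item[(b)] if $U$ is a coset of $K'$, its values at $a$ and $as'$ differ by at most $2\lambda$, for all $a\in U$ and $s\in S$;
\item[(c)] if $U$ is a coset of $V$, its values at $a$ and $as$ differ by at most $\lambda$, for all $a\in U$ and $s\in S$, and on each coset of $G$ in $U$ it is a translate of $f$ plus a constant.
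\end{itemize}
By left invariance we may assume that the edge is $\Delta$, and that the function is $l'\mapsto u(\pi(l))$ with $u$ as in~\eqref{eq:admissible}.

If $U=K'$, use the extension $k'\mapsto\widetilde u(\pi(k))$. It satisfies (b). Its value at the point $k'l'$ of the edge $k'\Delta$ is $\widetilde u(\pi(k)\pi(l))$. As a function of $\pi(l)$, this is constant or a translate of $u$, which gives (a).

If $U=V$, use the extension
$$
(k,g)\longmapsto f(g_0g)-\widetilde v(\pi(k)).
$$
It agrees with the given function on $\Delta$ and satisfies (c). Its value at the point $(k,g)l'$ of the edge $(k,g)\Delta$ is
$$
f\big(g_0g\,\pi(l)\big)-\widetilde v\big(\pi(k)\pi(l)\big).
$$
As a function of $\pi(l)$, the subtracted term is constant or a translate of $v$. In particular it is again $1$-Lipschitz, which gives (a) and proves the claim.

Start with the zero function on $\Delta$, and apply the claim to the vertices of $T$ in order of their distance from this edge. Each new vertex meets the set already treated exactly in the edge leading toward $\Delta$. So we obtain a well defined map $\Psi:H\to X$, which is $2\lambda$-Lipschitz by (b) and (c). By (c), for every $a\in H$ there are $g_a\in G$ and $x_a\in X$ with $\Psi(ag)=f(g_ag)+x_a$ for all $g\in G$. The maps $\iota_a(g)=ag_a^{-1}g$ therefore satisfy (E3). They satisfy (E1) by Part 2 and (E2) by Part 3, with constants independent of $f$ and $X$.
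\end{proof}

We now return to the lemma. Its proof adapts the usual covering of a tree by alternating annuli.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Fix $o\in N$. It suffices to color the points that are joined to $o$ by an $s$-chain, since the other classes of this equivalence relation can be treated separately. For such a point $a$ let $h(a)$ be the least number of steps in an $s$-chain from $o$ to $a$, and color $a$ by the parity of $h(a)$. The function $h$ changes by at most $1$ in each step of an $s$-chain, so it takes a constant value $j$ on any $s$-cluster $Q$. If $j=0$ then $Q=\{o\}=N_o$, so assume that $j\ge1$.

The union $T_Q$ of the paths $[y,y']$, over $y,y'\in Q$ with $d(y,y')\le s$, is a subtree containing $Q$. Let $U$ be its vertex nearest to $o$ in $T$. Fix $a\in Q$, so that $[U,a]\subseteq T_Q\cap[o,a]$, and let $z$ be the first vertex of $[U,a]$ that belongs to $N$. The path $[U,z]$ is a single vertex or a single edge of $T_Q$, so it lies in one of the paths $[y,y']$ above. By~\eqref{eq:monotone},
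$$
d(y,z)\le s\qquad\text{and}\qquad d(y,N_U)\le s.
$$
In particular $h(z)$ is defined, and $h(z)\ge j-1$.

Take an $s$-chain $o=a_0,\ldots,a_j=a$. Since $z\in[o,a]$, we have $z\in[a_i,a_{i+1}]$ for some $i<j$. By~\eqref{eq:monotone}, $z$ is within $s$ of both $a_i$ and $a_{i+1}$. Hence $j-1\le h(z)\le i+1$, so $a_{i+1}$ is $a_{j-1}$ or $a_j$, and $d(a,z)\le2s$. Altogether $d(a,N_U)\le4s$.
\end{proof}

\begin{remark}
Subgroups need not be insulated. By~\cite[Theorem 8.1]{NP}, some Hilbert space valued Lipschitz map on the zero section of $\Z\wr\Z$ has no Lipschitz extension to $\Z\wr\Z$ at all. Note also that Part 2 cannot be improved to give a Lipschitz retraction $H\to G$, because finite presentability passes to such retracts~\cite{Alo}.
\end{remark}

\section{A Higman embedding that preserves compression}\label{sec:higman}

Let $x_1,x_2,\ldots$ be a finite or infinite sequence generating a group $G$, and give $x_i$ a positive integer weight $w_i$. Assume that there is $\kappa\in\N$ such that
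\begin{equation}\label{eq:weights}
|\{i:\ w_i=r\}|\le2^{\kappa r}\qquad\text{for all }r\in\N.
\end{equation}
In the associated {\em weighted word metric}, $|g|$ is the least total weight of a word in the $x_i^{\pm1}$ that represents $g$. Every left-invariant metric of at most exponential growth is of this form: use all nontrivial elements as generators, weighted by their lengths.

We call a left-invariant metric {\em recursively presented} if it is bi-Lipschitz equivalent to a weighted word metric for which $i\mapsto w_i$ is computable and the set of words representing $e$ is r.e. The word metric of a finitely generated recursively presented group is an example. So is its restriction to any subgroup whose elements are represented by an r.e.\ set of words, such as the zero section of $\Z\wr\Z$. To see this, list without repetition all nonempty words that represent elements of the subgroup, and weight them by length.

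We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be a group with a left-invariant metric $d$ that is bi-Lipschitz equivalent to a weighted word metric. Then $G$ is a subgroup of a finitely generated group $H$ such that $d_H\asymp d$ on $G$ and $H$ is an envelope of $(G,d)$. If $d$ is recursively presented, then $H$ can be chosen finitely presented.

Consequently $\alpha_X^*(H)=\alpha_X^*(G,d)$ for every infinite dimensional Banach space $X$, Lipschitz coarse embeddings into such a space pass from $G$ to $H$ as in~\eqref{eq:eta}, and $H$ has finite asymptotic dimension, or finite Nagata dimension, if $(G,d)$ does.
\end{thm}

\begin{proof}
The second paragraph follows from the first by Lemma~\ref{lem:transitive} and Proposition~\ref{prop:compression}. For an epimorphism $\pi:K\to P$ from a hyperbolic group onto a group containing $G$, write
$$
H(\pi)=H\big(K,\pi^{-1}(G),\pi|_{\pi^{-1}(G)}\big).
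$$
In this situation the metric~\eqref{eq:quotient metric} is the restriction to $G$ of a word metric of $P$.

\medskip
{\em Step 1: $G$ is finitely generated and recursively presented, and $d$ is a word metric.} By Theorem~\ref{thm:olsh}, $G$ is undistorted in a finitely presented group $P_0$. Take $\pi_0:K_0\to P_0$ as in Theorem~\ref{thm:rips}, and let $P_1=H(\pi_0)$. Both $\ker\pi_0$ and $\pi_0^{-1}(G)$ are finitely generated, so $P_1$ is finitely presented by Part 1 of Theorem~\ref{thm:amalgam}. By Part 2, $G$ is undistorted and insulated in $P_1$.

Now take $\pi_1:K_1\to P_1$ as in Theorem~\ref{thm:rips}, and let $H=H(\pi_1)$. As before, $H$ is finitely presented and $G$ is undistorted in it. By Part 4, $H$ is an envelope of $G$.

\medskip
{\em Step 2: the general case.} We may assume that $d$ is a weighted word metric. As in~\cite{Ol99}, we encode its generators by words in a free group. Let $\F$ be free on $a,b,t$. By~\eqref{eq:weights} we can define $v_i$ to be the lexicographically first positive word in $a,b$ of length $\kappa w_i$ that differs from $v_1,\ldots,v_{i-1}$. Put
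$$
y_i=v_i\,t^{w_i}\,v_i^{-1}\in\F.
$$
When a reduced word in the $y_i^{\pm1}$ is written out in $a,b,t$, no letter $t^{\pm1}$ cancels. So the $y_i$ freely generate a subgroup $L\le\F$, and a reduced word of total weight $w$ has length between $w$ and $(2\kappa+1)w$ in $\F$. Define $\phi:L\to G$ by $\phi(y_i)=x_i$. Then the metric~\eqref{eq:quotient metric} is bi-Lipschitz equivalent to $d$.

Let $P=H(\F,L,\phi)$, let $\pi$ be the natural epimorphism $\F*\F'\to P$, and let $H_0=H(\pi)$. By Theorem~\ref{thm:amalgam}, $G$ is insulated in $P$, we have $d_{H_0}\asymp d_P\asymp d$ on $G$, and $H_0$ is an envelope of $(G,d)$. This proves the first assertion.

Suppose that $d$ is recursively presented. Then $i\mapsto y_i$ is computable and $\ker\phi$ is r.e., so~\eqref{eq:presentation} shows that $P$ is recursively presented. Hence $\ker\pi$ is r.e. The subgroup $\pi^{-1}(G)$ is generated by $\ker\pi$ and the words $y_i^{-1}y_i'$, so $H_0$ is recursively presented as well. Step 1 embeds $H_0$ without distortion in a finitely presented envelope $H$. By Lemma~\ref{lem:transitive}, $H$ is an envelope of $(G,d)$.
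\end{proof}

\section{Metric spaces without a group structure}\label{sec:metric}

The group structure in Theorem~\ref{thm:main} can be dispensed with if the space has few short distances.

\begin{thm}\label{thm:metric}
Let $d$ be a metric on $Y=\N$. Assume that there is $\kappa\in\N$ such that, for every $r\in\N$, at most $2^{\kappa r}$ ordered pairs satisfy $0<d(x,y)\le r$. Then some finitely generated group $H$ is an envelope of $(Y,d)$. If the set $\{(x,y,r):d(x,y)\le r\}$ is r.e., then $H$ can be chosen finitely presented.
\end{thm}

In particular $Y$ embeds bi-Lipschitzly into $H$, and $\alpha_X^*(H)=\alpha_X^*(Y)$ for every infinite dimensional $X$. The hypothesis holds if $Y$ is a disjoint union of finite sets $Y_n$, and every point of $Y_n$ is at distance at least $n+\log_2|Y_n|$ from all other points of $Y$. Any sequence of finite metric spaces can be rescaled and spaced out so as to meet this condition.

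\begin{proof}
Let $\F(Y)$ be the free group on $Y$, and let $G$ be the subgroup generated by the elements $x^{-1}y$. For each triple with $0<d(x,y)\le r$, take $x^{-1}y$ as a generator of weight $r$. This defines a weighted word metric $d_G$, which is recursively presented if the set of such triples is r.e. By Theorem~\ref{thm:main} and Lemma~\ref{lem:transitive}, it suffices to show that $G$ is an envelope of $Y$.

Put $W=\{gx^{-1}:g\in G,\ x\in Y\}$. This set is disjoint from $G$, as exponent sums show. Join each $u\in W$ to all the points of $uY\subseteq G$. The resulting graph $T$ is a connected subgraph of the Cayley graph of $\F(Y)$, so it is a tree. A word in the generators of $G$ describes a walk in $T$ made of steps $ux,u,uy$, and the least cost of such a step is $d(x,y)$. By the triangle inequality, erasing a backtrack does not increase the total cost. So $d_G(a,b)$ is the sum of the costs of the steps along $[a,b]$.

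It follows that the maps $\iota_u(y)=uy$, for $u\in W$, are isometric. It also follows that~\eqref{eq:monotone} holds with $N=G$ and $N_u=uY$. Every point of $G$ lies in some $uY$, so Lemma~\ref{lem:tree} gives (E2). Finally, extend a $1$-Lipschitz map $f:Y\to X$ to a homomorphism $\Psi:\F(Y)\to(X,+)$. Its restriction to $G$ is $1$-Lipschitz, and $\Psi(uy)=\Psi(u)+f(y)$, which is (E3).
\end{proof}

\section{A computation of $\Omega_p^*$}\label{sec:omega}

The two parts of the following theorem together give~\eqref{eq:omega}.

\begin{thm}\label{thm:omega}
\begin{enumerate}
\item For every $\Sigma_3$ number $\alpha\in[0,1]$ there is a finitely presented group $H$ of finite asymptotic dimension such that $\alpha_X^*(H)=\alpha$ whenever $X$ is $L_1$ or an infinite dimensional Banach space of nontrivial Rademacher type. In particular $\alpha_p^*(H)=\alpha$ for all $p\in[1,\infty)$.
\item If $H$ is finitely presented and $p\in[1,\infty)$ is computable, then $\alpha_p^*(H)$ and $\alpha_p^\#(H)$ are $\Sigma_3$ numbers.
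\end{enumerate}
\end{thm}

\subsection{Realizing a prescribed exponent}

We follow~\cite{ADS} in using rescaled expanders to produce a given exponent. To reach non-computable exponents, we let an algorithm delete some of the expanders. The required description of $\Sigma_3$ numbers is of a standard type (compare~\cite{ZW}).

\begin{lem}\label{lem:liminf}
If $\alpha\in[0,1]$ is a $\Sigma_3$ number, then there are a computable sequence $q_n\in\Q\cap(0,1)$ and an infinite set $I\subseteq\N$ with r.e.\ complement such that $\alpha=\liminf_{n\in I}q_n$.
\end{lem}

\begin{proof}
Take $R$ as in~\eqref{eq:sigma3}. Let $b(i,j)$ be the largest $q\in2^{-i}\Z\cap[0,1]$ for which there is $i'\le i$ such that $R(q,i',j')$ holds for all $j'\le j$. If there is no such $q$, put $b(i,j)=0$. For fixed $i$ this is non-increasing in $j$ and takes finitely many values. Its eventual value $b_i$ satisfies $b_i\le\alpha$, since only finitely many $i'$ are available. Every dyadic $q\in[0,\alpha)$ is at most $b_i$ for large $i$. Thus $b_i\to\alpha$.

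With an oracle for the halting problem we can compute $b(i,j)$, and so list the distinct pairs $(i,b(i,j))$ without repetition. Let $c_1,c_2,\ldots$ be their second coordinates. Each $i$ contributes finitely many terms, of which the least is $b_i$. Hence $\liminf_kc_k=\alpha$.

By Shoenfield's limit lemma (see~\cite{Soare}), there is a computable array $c(k,s)\in\Q\cap[0,1]$ such that, for each $k$, $c(k,s)=c_k$ for all large $s$. Let $I$ be the set of pairs $(k,s)$ for which $s$ is the least index from which $c(k,\cdot)$ is constant. It contains exactly one pair for each $k$. Its complement is r.e., since $(k,s)\notin I$ means that either $s>1$ and $c(k,s-1)=c(k,s)$, or $c(k,s')\ne c(k,s)$ for some $s'>s$. Number the pairs computably by $n\in\N$, and let $q_n$ be the point of $\left[\frac1{n+2},1-\frac1{n+2}\right]$ nearest to the corresponding $c(k,s)$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:omega}]
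Let $\Gamma$ be a cocompact lattice in $SL_3(\Q_2)$. It is infinite, finitely presented and residually finite. Fix a finite generating set of $\Gamma$, and give each finite quotient $\overline\Gamma$ the induced word metric. Lafforgue~\cite{Laf08,Laf09} proved that these quotients are expanders with respect to every Banach space $X$ of nontrivial type. In particular there is $C_X<\infty$, independent of $\overline\Gamma$, such that every $f:\overline\Gamma\to X$ satisfies
\begin{equation}\label{eq:poincare}
\frac1{|\overline\Gamma|^2}\sum_{x,y\in\overline\Gamma}\|f(x)-f(y)\|\le C_X\|f\|_\Lip.
\end{equation}
This holds for $X=L_1$ as well. Indeed, $\big(L_1,\|x-y\|_1^{1/2}\big)$ is isometric to a subset of Hilbert space, so one can apply the usual quadratic Poincar\'e inequality for expanders.

Take $q_n$ and $I$ from Lemma~\ref{lem:liminf}. The finite quotients of $\Gamma$ can be listed effectively, and their diameters are unbounded. So we can compute a sequence of nontrivial finite quotients $\Gamma_n$, with non-decreasing diameters $D_n$, such that the integers
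$$
k_n=\left\lceil D_n^{q_n/(1-q_n)}\right\rceil
$$
satisfy $k_{n+1}\ge2k_n$. Both $k_n$ and $(k_nD_n)^{q_n}$ lie between $D_n^{q_n/(1-q_n)}$ and twice this number. Hence
\begin{equation}\label{eq:kn}
\tfrac12(k_nD_n)^{q_n}\le k_n\le2(k_nD_n)^{q_n}.
\end{equation}
Consider the group and metric
$$
G=\bigoplus_{n\in I}\Gamma_n,\qquad d(g,h)=\sum_{n\in I}k_n\,d_{\Gamma_n}(g_n,h_n).
$$
This metric is recursively presented. For every $n\in\N$, take the generators of $\Gamma_n$ with weight $k_n$. Impose the relations of $\bigoplus_{n\in\N}\Gamma_n$, and declare the generators of $\Gamma_n$ trivial when $n$ is enumerated into the complement of $I$. Each ball of $G$ generates a finite subgroup, so $G$ has finite asymptotic dimension, with a single color. By Theorem~\ref{thm:main} it remains to check that $\alpha_X^*(G,d)=\alpha$.

For the lower bound, take orthonormal vectors $e_{n,x}$, $x\in\Gamma_n$, and define a Lipschitz map $f:G\to\ell_2$ by
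$$
f(g)=\sum_{n\in I}k_n\,(e_{n,g_n}-e_{n,e}).
$$
If $n$ is the largest index with $g_n\ne h_n$, then $d(g,h)\le2k_nD_n$. By~\eqref{eq:kn},
$$
\|f(g)-f(h)\|\ge k_n\ge\tfrac14\,d(g,h)^{q_n}.
$$
If $0<\beta<\alpha$, then $q_n\ge\beta$ for all but finitely many $n\in I$, and the exceptional indices involve only bounded distances. Hence $\|f(g)-f(h)\|\gtrsim d(g,h)^\beta$. Lemma~\ref{lem:absorb} now gives $\alpha_X^*(G,d)\ge\alpha$.

For the upper bound, let $f:G\to X$ be $1$-Lipschitz with $\|f(g)-f(h)\|\ge c\,d(g,h)^\beta$, where $0<\beta\le1$. If $x,y\in\Gamma_n$ are at distance $D_n$, then $D_n^\beta\le d_{\Gamma_n}(x,z)^\beta+d_{\Gamma_n}(z,y)^\beta$ for every $z\in\Gamma_n$. By homogeneity, the average of $d_{\Gamma_n}^\beta$ over all pairs is therefore at least $D_n^\beta/2$. Applying~\eqref{eq:poincare} to the restriction of $f$ to $\Gamma_n$, for $n\in I$, we get
$$
\frac c2\,(k_nD_n)^\beta\le C_Xk_n\stackrel{\eqref{eq:kn}}{\le}2C_X(k_nD_n)^{q_n}.
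$$
Since $k_nD_n\to\infty$, this forces $\beta\le\liminf_{n\in I}q_n=\alpha$.
\end{proof}

\subsection{The arithmetical restriction}

We first express equivariance by countably many equations. A {\em term} is a function $\tau:\R^H\to\R$ built from the differences $\xi\mapsto\xi(x)-\xi(y)$, for $x,y\in H$, by finitely many maxima and rational linear combinations. For $f:H\to L_p(\mu)$, pointwise evaluation gives an element $\tau(f)\in L_p(\mu)$. For $g\in H$, let $g\tau$ be the term obtained from $\tau$ by replacing each $x\in H$ by $gx$. Consider the equations
\begin{equation}\label{eq:terms}
\|(g\tau)(f)\|_p=\|\tau(f)\|_p\qquad\text{for all $g\in H$ and all terms }\tau.
\end{equation}

\begin{lem}\label{lem:terms}
A nonzero pseudometric on a countable group $H$ is induced by an orbit of an affine isometric action on $L_p$ if and only if it is induced by a map $f:H\to L_p(\mu)$, for some measure $\mu$, that satisfies~\eqref{eq:terms}.
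\end{lem}

\begin{proof}
Let $\psi:H\to L_p$ be such an orbit. If $p=2$, compose $\psi$ with a linear isometry of $L_2$ onto a space of centered Gaussian variables. The joint law of the differences of the resulting map is determined by their inner products. It is thus $H$-invariant, and~\eqref{eq:terms} follows.

If $p\ne2$, then by the Banach--Lamperti theorem~\cite{Lam} the linear part of the action of $g$ has the form $u\mapsto\varepsilon\cdot Ju$. Here $\varepsilon$ is a function with values $\pm1$, and $J$ is an isometric lattice isomorphism. So, pointwise,
$$
|(g\tau)(\psi)|^p+|(g\tau)(-\psi)|^p=|J\tau(\psi)|^p+|J\tau(-\psi)|^p.
$$
Hence $f=2^{-1/p}(\psi,-\psi):H\to L_p\oplus_pL_p$ satisfies~\eqref{eq:terms}, and it induces the same pseudometric as $\psi$.

Conversely, let $f$ satisfy~\eqref{eq:terms}. The closure $E$ of the set of all $\tau(f)$ is a nonzero separable sublattice of $L_p(\mu)$, so it is itself an $L_p(\nu)$ space (see~\cite[Section 1.b]{LT}). Applying~\eqref{eq:terms} to differences of terms, we see that $\tau(f)\mapsto(g\tau)(f)$ is well defined and extends to a linear isometric action of $H$ on $E$. The map $g\mapsto f(g)-f(e)$ is a cocycle for this action, so it is an orbit of an affine isometric action on $E$. Finally, let $H$ act pointwise on $L_p([0,1];E)$, which is isometric to $L_p$, and view the orbit as consisting of constant functions.
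\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:omega}]
We may assume that $H$ is infinite. For rational $\beta\in(0,1]$ and $C\in\N$, let $\mathcal S^*(\beta,C)$ be the system of inequalities
\begin{equation}\label{eq:system}
d_H(x,y)^\beta\le\|f(x)-f(y)\|_p\le C\,d_H(x,y)\qquad(x,y\in H).
\end{equation}
The unknown is a map $f$ into some $L_p(\mu)$, normalized by $f(e)=0$. Let $\mathcal S^\#(\beta,C)$ consist of~\eqref{eq:system} together with~\eqref{eq:terms}. Separable subspaces of $L_p(\mu)$ embed isometrically into $L_p$. By this and Lemma~\ref{lem:terms}, for $\bullet\in\{*,\#\}$ and rational $q\ge0$,
\begin{equation}\label{eq:cut}
q<\alpha_p^\bullet(H)\iff\exists\,\beta>q\ \ \exists\,C\quad\mathcal S^\bullet(\beta,C)\text{ has a solution}.
\end{equation}

Define the $n$th subsystem as follows. It contains the inequalities~\eqref{eq:system} for $x,y$ in the ball $B_n$ of radius $n$ about $e$. If $\bullet=\#$, it also contains those among the first $n$ equations~\eqref{eq:terms} that involve only points of $B_n$. An oracle for the halting problem solves the word problem of $H$, so with its help we can write down each subsystem. A lattice ultraproduct of $L_p(\mu)$ spaces is again such a space~\cite{Hein}. Therefore the full system has a solution if and only if every subsystem has one.

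Let $\tau_1,\ldots,\tau_k$ be all the terms whose norms occur in a given subsystem, including the differences in~\eqref{eq:system}. If $f$ is a solution, then $\big(\|\tau_i(f)\|_p^p\big)_{i=1}^k$ is an integral of vectors from the cone
$$
\left\{\big(|\tau_i(\xi)|^p\big)_{i=1}^k:\ \xi\in\R^{B_n},\ \xi(e)=0\right\}\subseteq\R^k.
$$
It thus lies in the convex hull of this cone, and by Carath\'eodory's theorem it is a sum of $k$ vectors from the cone (this is the argument of~\cite{Ball}). So the subsystem has a solution if and only if it has one with values in $\ell_p^k$. By~\eqref{eq:system}, the coordinates of such a solution are bounded by $Cn$.

Since $p$ is computable, the total violation of the subsystem is a computable function on the cube $[-Cn,Cn]^{k(|B_n|-1)}$, with a computable modulus of continuity. The subsystem has no solution exactly when the minimum of this function is positive, and in that case a finite computation verifies it. Thus the set of $(\beta,C)$ for which $\mathcal S^\bullet(\beta,C)$ has no solution is r.e.\ relative to the halting problem. By Post's theorem (see~\cite{Soare}) its complement is $\Pi_2^0$, and so~\eqref{eq:cut} is a $\Sigma_3^0$ condition on $q$.
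\end{proof}

\begin{remark}
Some restriction on $p$ is needed in~\eqref{eq:omega}. Part 1 of Theorem~\ref{thm:omega} shows that $\Omega_p^*$ contains all $\Sigma_3$ numbers in $[0,1]$, for every $p$. For $p\in(1,2)$ it also contains $1/p$, by~\eqref{eq:NP} and Theorem~\ref{thm:main} applied to $C_2\wr\Z^2$. This is a $\Sigma_3$ number for only countably many $p$.
\end{remark}

\section{Open problems}

The logarithm in~\eqref{eq:eta} comes from summing the maps $\Phi_j$ over all scales. It has no effect on exponents, but it leaves the following question open.

\begin{ques}
Suppose that a finitely generated recursively presented group embeds bi-Lipschitzly into $L_1$. Is it an undistorted subgroup of a finitely presented group that also does?
\end{ques}

Our colorings and extensions depend on choices of base points, so they do not produce isometric actions. This is why the following part of~\cite[Question 10.4]{NP} remains.

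\begin{ques}
Let $p$ be computable. Does $\Omega_p^\#$ contain every $\Sigma_3$ number in $[0,1]$?
\end{ques}

A group with $\alpha_p^\#>\max\{1/p,1/2\}$ is amenable~\cite{GK,NP08}. For $p>1$, a positive answer would therefore need a construction quite different from ours.

Finally, Fournier-Facio and Zaremsky~\cite{FZ} showed that, outside degenerate cases, the classical rope trick never produces groups of type $F_3$. Other constructions give Higman embeddings into groups of type $F_n$ for each $n$~\cite{BM}.

\begin{ques}
Given $n\ge3$, can the group $H$ in~\eqref{eq:main} be chosen to be of type $F_n$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Alo} J.~M. Alonso. Finiteness conditions on groups and quasi-isometries. {\em J. Pure Appl. Algebra}, 95:121--129, 1994.

\bibitem{ADS} G.~Arzhantseva, C.~Dru\c{t}u, and M.~Sapir. Compression functions of uniform embeddings of groups into Hilbert and Banach spaces. {\em J. Reine Angew. Math.}, 633:213--235, 2009.

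\bibitem{AGS} G.~Arzhantseva, V.~Guba, and M.~Sapir. Metrics on diagram groups and uniform embeddings in a Hilbert space. {\em Comment. Math. Helv.}, 81:911--929, 2006.

\bibitem{ANP} T.~Austin, A.~Naor, and Y.~Peres. The wreath product of $\Z$ with $\Z$ has Hilbert compression exponent $\frac23$. {\em Proc. Amer. Math. Soc.}, 137:85--90, 2009.

\bibitem{Ball} K.~Ball. Isometric embedding in $l_p$-spaces. {\em European J. Combin.}, 11:305--311, 1990.

\bibitem{BM} L.~Bartholdi and R.~Mikhailov. Every countable group embeds in a group of type $\mathrm{FP}_n$. Preprint, arXiv:2609.37562, 2026.

\bibitem{BD} G.~Bell and A.~Dranishnikov. On asymptotic dimension of groups acting on trees. {\em Geom. Dedicata}, 103:89--101, 2004.

\bibitem{BORS} J.-C. Birget, A.~Yu. Olshanskii, E.~Rips, and M.~Sapir. Isoperimetric functions of groups and computational complexity of the word problem. {\em Ann. of Math. (2)}, 156:467--518, 2002.

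\bibitem{BZ} J.~Brieussel and T.~Zheng. Speed of random walks, isoperimetry and compression of finitely generated groups. {\em Ann. of Math. (2)}, 193:1--105, 2021.

\bibitem{BH} N.~Brodskiy and J.~Higes. Assouad--Nagata dimension of tree-graded spaces. Preprint, arXiv:0910.2378, 2009.

\bibitem{BS} N.~Brodskiy and D.~Sonkin. Compression of uniform embeddings into Hilbert space. {\em Topology Appl.}, 155:725--732, 2008.

\bibitem{FZ} F.~Fournier-Facio and M.~C.~B. Zaremsky. Finiteness properties and Higman's rope trick. Preprint, arXiv:2607.21727, 2026.

\bibitem{Gal} \'S.~R. Gal. Asymptotic dimension and uniform embeddings. {\em Groups Geom. Dyn.}, 2:63--84, 2008.

\bibitem{GK} E.~Guentner and J.~Kaminker. Exactness and uniform embeddability of discrete groups. {\em J. London Math. Soc. (2)}, 70:703--718, 2004.

\bibitem{Hein} S.~Heinrich. Ultraproducts in Banach space theory. {\em J. Reine Angew. Math.}, 313:72--104, 1980.

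\bibitem{Hig} G.~Higman. Subgroups of finitely presented groups. {\em Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem{Hume} D.~Hume. Direct embeddings of relatively hyperbolic groups with optimal $\ell^p$ compression exponent. {\em J. Reine Angew. Math.}, 703:147--172, 2015.

\bibitem{Laf08} V.~Lafforgue. Un renforcement de la propri\'et\'e (T). {\em Duke Math. J.}, 143:559--602, 2008.

\bibitem{Laf09} V.~Lafforgue. Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide. {\em J. Topol. Anal.}, 1:191--206, 2009.

\bibitem{Lam} J.~Lamperti. On the isometries of certain function-spaces. {\em Pacific J. Math.}, 8:459--466, 1958.

\bibitem{LS} U.~Lang and T.~Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. {\em Int. Math. Res. Not.}, 2005(58):3625--3655, 2005.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. {\em Classical Banach spaces II}. Springer, 1979.

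\bibitem{LySch} R.~C. Lyndon and P.~E. Schupp. {\em Combinatorial group theory}. Springer, 1977.

\bibitem{NP08} A.~Naor and Y.~Peres. Embeddings of discrete groups and the speed of random walks. {\em Int. Math. Res. Not.}, Art. ID rnn076, 2008.

\bibitem{NP} A.~Naor and Y.~Peres. $L_p$ compression, traveling salesmen, and stable walks. {\em Duke Math. J.}, 157:53--108, 2011. Numbering refers to the arXiv version of 2009.

\bibitem{Ol97} A.~Yu. Olshanskii. On subgroup distortion in finitely presented groups. {\em Sb. Math.}, 188:1617--1664, 1997.

\bibitem{Ol99} A.~Yu. Olshanskii. Distortion functions for subgroups. In {\em Geometric group theory down under}, pages 281--291. de Gruyter, 1999.

\bibitem{OO} A.~Yu. Olshanskii and D.~V. Osin. A quasi-isometric embedding theorem for groups. {\em Duke Math. J.}, 162:1621--1648, 2013.

\bibitem{Ost} M.~I. Ostrovskii. Embeddability of locally finite metric spaces into Banach spaces is finitely determined. {\em Proc. Amer. Math. Soc.}, 140:2721--2730, 2012.

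\bibitem{Rao} S.~Rao. Small distortion and volume preserving embeddings for planar and Euclidean metrics. In {\em Proc. 15th Annual Symposium on Computational Geometry}, pages 300--306. ACM, 1999.

\bibitem{Rips} E.~Rips. Subgroups of small cancellation groups. {\em Bull. London Math. Soc.}, 14:45--47, 1982.

\bibitem{Sap} M.~Sapir. A Higman embedding preserving asphericity. {\em J. Amer. Math. Soc.}, 27:1--42, 2014.

\bibitem{Serre} J.-P. Serre. {\em Trees}. Springer, 1980.

\bibitem{Soare} R.~I. Soare. {\em Recursively enumerable sets and degrees}. Springer, 1987.

\bibitem{Tes} R.~Tessera. Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces. {\em Comment. Math. Helv.}, 86:499--535, 2011.

\bibitem{ZW} X.~Zheng and K.~Weihrauch. The arithmetical hierarchy of real numbers. {\em Math. Log. Q.}, 47:51--65, 2001.

\end{thebibliography}

\end{document}
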